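\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\VL}{V_{\mathrm{LD}}}
\newcommand{\VD}{V_{\mathrm{DD}}}
\newcommand{\VR}{V_{\mathrm{RD}}}
\newcommand{\VF}{V_{\mathrm{FB}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mmin}{\underline{\mu}}

\title{\textbf{How Much Can Delegation of Votes Improve Information Aggregation?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhillon, Kotsialou, Ravindran and Xefteris showed that the best equilibrium of liquid democracy is at least as accurate as those of direct and representative democracy. We determine how much more accurate it can be. Over all priors and type distributions for $N$ voters, the largest gain in the probability of a correct decision is $\frac12-\frac{1+o(1)}{\sqrt{2\pi N}}$. Without partisan voters it is $\frac12-(1+o(1))\sqrt{\frac{2\ln\ln N}{\pi\ln N}}$. In both cases the gain tends to $\frac12$ even against optimally chosen representatives. We also show that, in every committee without partisans, liquid democracy attains a constant fraction of the error exponent of any procedure with three-valued ballots. When types are known and precisions are bounded away from $\frac12$ and $1$, a truth-seeking majority of a single voter suffices for liquid democracy to aggregate information, whereas the other two systems need an unbounded majority.
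\end{abstract}

\section{Introduction}

Liquid democracy lets each voter cast her vote or hand it to another voter, who may hand it on again \citep{Miller}. Its appeal is that votes can flow to those who know most about the issue. But a voter who delegates may withhold her own information, and ordinary elections already shift influence towards the informed, because poorly informed voters can abstain. The value of delegation should therefore be measured against what strategic voters can achieve without it.

\citet{DKRX} make this comparison for committees of truth-seeking and partisan voters whose preferences and signal precisions are private. Their main result, Theorem 1, says that the best equilibrium of liquid democracy is at least as accurate as the best equilibria of direct and representative democracy. The proof rests on the fact that liquid democracy offers more strategies, so it gives no information on the size of the gain. It leaves open, for instance, whether the gain must vanish in large electorates.

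Our main contribution is the sharp quantitative form of that theorem (Theorem \ref{thm:main}). Over all committees of $N$ voters, the largest gain in the probability of a correct decision is
\[
\frac12-\frac{1+o(1)}{\sqrt{2\pi N}},
\qquad\text{and without partisans it is}\qquad
\frac12-(1+o(1))\sqrt{\frac{2\ln\ln N}{\pi\ln N}} .
\]
The upper bounds hold for every prior and all type distributions, and allow all strategies, including asymmetric ones. Thus liquid democracy can be almost always right when direct democracy is barely better than a coin toss. We show that this can happen while representative democracy is also barely better than a coin toss, for every set of representatives at once.

What can be said about a given committee? Without partisans, we identify an index $Z$, additive across voters, such that the best equilibrium of liquid democracy errs with probability at most $e^{-cZ}$ for a universal $c>0$ (Theorem \ref{thm:guarantee}). No procedure with three-valued ballots improves on this exponent by more than a constant factor, even if it weights the voters freely and lets them vote in sequence. Direct and representative democracy enjoy no such guarantee.

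When types are common knowledge, we obtain a guarantee relative to the first best that allows for partisans (Proposition \ref{prop:seats}). We also find exactly when each system aggregates information if precisions are bounded away from $\frac12$ and $1$ (Proposition \ref{prop:jury}). The advantage of liquid democracy in that result comes from delegation cycles, which are usually regarded as a defect.

The paper proceeds as follows. Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} sets out the model. Section \ref{sec:pub} treats known types and Section \ref{sec:priv} private types. Section \ref{sec:concl} concludes and states what remains open. Proofs are in the Appendix.

\section{Related Literature}\label{sec:lit}

The closest paper is \citet{DKRX}, whose model we use. Besides the weak ranking, they obtain strict improvements in particular classes of committees, and the first best when types are known and uninformed voters are plentiful. \citet{Mooers} prove that, with publicly known experts, some equilibrium with delegation strictly improves on majority voting without abstention. They also report that a later version of \citet{DKRX} derives a strict improvement over abstention from sufficient heterogeneity in precisions. We know of no earlier determination of the largest equilibrium gain. The link between optimal profiles and equilibria is due to \citet{McLennan}, and strategic abstention is studied by \citet{FP96} and \citet{McMurray}.

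In computer science, \citet{Kahng} compare prescribed delegation rules with sincere majority voting, and \citet{CM} show that optimal delegation on a network is hard to approximate. \citet{ZG} use divisible delegations to reproduce the optimal weights of \citet{NP}; our votes are indivisible. Exponential error bounds for the optimally weighted rule are given by \citet{BK}. Chains in which a voter passes her votes on unless she votes herself appear in \citet{Brill}, in a model of uncertain turnout, and a two-voter version appears in Section 6 of \citet{DKRX}.

We also borrow from other fields. Proposition \ref{prop:seats} uses the Jefferson--D'Hondt apportionment method \citep{BY}. Proposition \ref{prop:jury} uses the ``tribes'' function of \citet{BL} to escape the failure of unanimity found by \citet{FP98}. The idea that a single cutoff can lose a logarithmic factor of information is known in distributed hypothesis testing \citep{PJL}. So is the idea that sequential messages add little \citep{KPJ}, which underlies the second half of Theorem \ref{thm:guarantee}.

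\section{A model of Liquid Democracy}\label{sec:model}

Voters $1,\dots,N$ choose between $A$ and $B$ by a majority of the votes cast, and a fair coin settles ties. The state is $a$ with probability $\mu\in(0,1)$ and $b$ otherwise. We write $\mmin=\min\{\mu,1-\mu\}$. The correct decision is $A$ in state $a$ and $B$ in state $b$.

\textbf{Types of voters.} A type consists of a preference and a precision $q_i\in[\frac12,1]$. An \emph{independent} gets payoff one if the decision is correct, and a \emph{partisan} gets payoff one if her favourite alternative wins. Other payoffs are zero. Types are private, and independent across voters and of the state. Their distributions are arbitrary and may differ across voters; point masses give complete information. Each voter sees a signal that equals the state with probability $q_i$, and signals are conditionally independent. A \emph{committee} is a prior together with $N$ type distributions. It is \emph{common-interest} if all voters are independents with probability one.

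\textbf{The three systems.} Voters act simultaneously. In direct democracy (DD), each votes for $A$, votes for $B$ or abstains. In liquid democracy (LD), she may instead delegate to any other voter. All the votes she holds follow her action, and votes that run into a delegation cycle are lost. In representative democracy (RD), the members of a fixed set $\J$ of voters act as in DD. The others abstain or delegate, either to a member of $\J$ or to one of two mechanical advocates who vote for $A$ and $B$ respectively.

\textbf{Comparing mechanisms.} The \emph{accuracy} of a profile is the probability of a correct decision. For a partisan it is weakly dominant to give her votes to her favourite. We call a possibly mixed profile \emph{admissible} if all partisans do so. Let $\VL$, $\VD$ and $\VR(\J)$ be the suprema of accuracy over admissible profiles. Let $\VF$ be the first-best accuracy of a planner who sees all preferences and the precisions and signals of the independents.

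\begin{lemma}\label{lem:eq}
Each of $\VL$, $\VD$ and $\VR(\J)$ is the accuracy of the best Bayes Nash equilibrium in undominated strategies of its system, and this equilibrium can be taken to be pure. Moreover,
\[
\VD\le \VR(\J)\le \VL\le \VF ,
\]
and $\VR(\J)=\VD$ when $\J$ contains every voter.
\end{lemma}

This is essentially Theorem 1 of \citet{DKRX}, and it is our starting point. It lets us bound the best equilibrium from below by exhibiting any admissible profile. The profiles constructed below need not themselves be equilibria.

\section{Complete information about types}\label{sec:pub}

Suppose that types are known, with $n_I$ independents and $n_A$, $n_B$ partisans of each kind. Define
\[
D=n_I-|n_A-n_B|,\qquad Z=-\sum_{i\text{ independent}}\ln\Big(2\sqrt{q_i(1-q_i)}\Big).
\]
The margin $D$ counts the independents left after the partisan bias is offset. The index $Z$ measures their information.

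\begin{prop}\label{prop:seats}
If $D\ge1$, then
\[
1-\VL\le \exp\Big(-\frac{D}{D+n_I}\,Z\Big)
\qquad\text{and}\qquad
1-\VF\ge \mu(1-\mu)e^{-2Z}.
\]
\end{prop}

The $D$ spare votes are apportioned among the independents like seats in a parliament, with log-odds in place of populations. When $n_A=n_B$, the error is at most $e^{-Z/2}$, with no need for uninformed voters. More generally, fix the prior and let $D$ be at least a fixed share of $n_I$. Then $\VL\to1$ along a sequence of committees if and only if $\VF\to1$.

What if the margin is small? With $n_A>n_B$ and $D=1$, alternative $B$ needs the votes of essentially all independents, as under unanimity rule.

\begin{prop}\label{prop:jury}
Fix $\mu$ and $\frac12<\underline q\le\overline q<1$. Consider a sequence of committees with known types and precisions in $[\underline q,\overline q]$, and any sequence of sets $\J$.
\begin{enumerate}
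\item $\VL\to1$ if and only if $n_I\to\infty$ and eventually $D\ge1$.
\item $\VR(\J)\to1$ if and only if $D\to\infty$. The same holds for $\VD$.
\end{enumerate}
\end{prop}

The idea is to arrange independents in rings. A member with signal $b$ votes for $B$, and a member with signal $a$ delegates to her neighbour. A ring then gives all its votes to $B$ unless every member sees $a$, in which case the votes are lost in a cycle and $A$ wins. Each ring thus holds a veto that only strong evidence can trigger.

\section{Incomplete information about types}\label{sec:priv}

\subsection{The largest gain from delegation}

Let $\Gamma_N$ be the supremum of $\VL-\VD$ over all committees of $N$ voters, and let $\Gamma_N^0$ be the supremum over common-interest committees. By Lemma \ref{lem:eq}, the same numbers are the suprema of $\VL-\VR(\J)$ over committees and sets $\J$.

\begin{thm}\label{thm:main}
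As $N\to\infty$, the following hold.
\begin{enumerate}
\item $\displaystyle \Gamma_N=\frac12-\frac{1+o(1)}{\sqrt{2\pi N}}$.
\item $\displaystyle \Gamma_N^0=\frac12-(1+o(1))\sqrt{\frac{2\ln\ln N}{\pi\ln N}}$.
\item There are committees with
\[
\VL-\max_\J\VR(\J)\ge\frac12-O\Big(\frac{\ln N}{\sqrt N}\Big),
\]
and common-interest committees with
\[
\VL-\max_\J\VR(\J)\ge\frac12-O\Big(\frac{(\ln\ln N)^{3/2}}{\sqrt{\ln N}}\Big).
\]
\end{enumerate}
\end{thm}

For part 1, think of one expert, some uninformed independents, and many partisans whose leanings are unknown. Delegation gives the expert enough votes to overcome the partisan noise. In DD she has one vote, which matters with probability about $\sqrt{2/(\pi N)}$. The harder half of the statement is that no committee gives an asymptotically larger gain.

For part 2, abstention can exploit signals of one order of magnitude by silencing all weaker ones. An electorate can spread its information evenly over about $\ln N$ orders of magnitude. Delegation can weight them all, while abstention must essentially pick one.

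Part 3 relies on transitivity. If nobody knows who is informed, a representative who has been given many votes will usually have nothing to say. In LD she can pass those votes along until they reach somebody who does.

\subsection{A guarantee for every common-interest committee}

A \emph{participation rule} $\chi:[\frac12,1]\to[0,1]$ gives the probability with which a voter votes sincerely at each precision. Define
\[
h_i=\max_\chi\Big(\sqrt{\E[q_i\chi(q_i)]}-\sqrt{\E[(1-q_i)\chi(q_i)]}\Big)^2,
\qquad Z_i=-\ln(1-h_i),\qquad Z=\sum_iZ_i .
\]
For known precisions this is the index of Section \ref{sec:pub}. In a \emph{ballot procedure}, the voters move in a fixed order and each sends one of three messages after hearing the earlier ones. An arbitrary rule then maps the messages to a decision.

\begin{thm}\label{thm:guarantee}
There is a universal $c>0$ such that $1-\VL\le e^{-cZ}$ in every common-interest committee. In the same committee, every ballot procedure errs with probability at least $\mu(1-\mu)e^{-6Z}$.
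\end{thm}

Ballot procedures include DD, RD, weighted and supermajority rules, and roll-call votes. They also include every LD profile for which the voters can be ordered so that each delegates only to earlier ones: a voter's message is simply where her vote ends up. Liquid democracy therefore matches all of these up to a constant factor in the exponent, and it aggregates information whenever any of them does.

The construction groups voters who deserve similar weights into short chains and sends a bundle of votes down each chain. The proof gives $c=1/16000$, which we have not tried to optimise.

\section{Conclusion}\label{sec:concl}

The gain of the best liquid democracy equilibrium over direct and representative democracy can be nearly as large as $\frac12$, and we have found its exact asymptotic maximum with and without partisans. Transitive delegation and delegation cycles each achieve something that no set of representatives can.

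Two questions remain open. First, the bounds against optimally chosen representatives in Theorem \ref{thm:main} match parts 1 and 2 only up to factors $\ln N$ and $\ln\ln N$ in the distance from $\frac12$. Second, we have not proved the error lower bound of Theorem \ref{thm:guarantee} for LD profiles in which cycles can form. With private precisions, $Z\to\infty$ is therefore sufficient for LD to aggregate information, but we do not know that it is necessary. Finally, our results concern best equilibria. \citet{DKRX} show that LD also has poor equilibria, and the experiments of \citet{Mooers} suggest that voters may miss the good ones.

\appendix
\section{Proofs}

The letter $C$ denotes universal constants that may change from line to line.

\subsection{Proof of Section \ref{sec:model}}

\begin{proof}[Proof of Lemma \ref{lem:eq}]
A strategy affects accuracy only through the pair of action distributions that it induces in the two states. The set $\mathcal K_i$ of such pairs is convex and compact, since it is a weak-$*$ continuous linear image of the set of mixed strategies. So is the subset given by admissible strategies. Accuracy is a multi-affine function $W$ of these pairs, so it has admissible maximisers.

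Fix $z_i$ in the relative interior of each $\mathcal K_i$. Among the maximisers, choose one $(\sigma_i)_i$ that also maximises $\sum_iW(\sigma_i,z_{-i})$. Given the other voters, both objectives can be optimised lexicographically at each type and signal of voter $i$. Doing this voter by voter makes the profile pure. It is an equilibrium, because partisans use dominant actions and independents cannot raise $W$.

Suppose that $\sigma_i'$ weakly dominates $\sigma_i$. We may take $\sigma_i'$ admissible. Then $W(\sigma_i',\cdot)-W(\sigma_i,\cdot)$ is multi-affine, nonnegative and not identically zero, so it is positive at $z_{-i}$. This contradicts the choice of the maximiser. Conversely, profiles of undominated strategies are admissible.

Finally, delegating to an advocate is the same as voting. Hence RD can imitate DD and LD can imitate RD. The planner can imitate any admissible profile.
\end{proof}

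\subsection{Proofs of Section \ref{sec:pub}}

Suppose that an observation has laws $P_a$ and $P_b$ in the two states, with \emph{affinity} $\rho=\int\sqrt{dP_a\,dP_b}$. The least error of a decision based on it is $\int\min\{\mu\,dP_a,(1-\mu)\,dP_b\}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:aff}
\text{error}\ \ge\ \mu(1-\mu)\rho^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:seats}]
The independents' signals have affinity $e^{-Z}$, so \eqref{eq:aff} gives the second bound. For the first, if some independent has $q_i=1$, all the others can delegate to her. So assume $0<Z<\infty$. Put $u_i=\frac12\ln\frac{q_i}{1-q_i}$ and $f=\ln\cosh$, so that $Z=\sum_if(u_i)$.

Select the $D$ largest of the quotients $u_i/j$, $j=1,2,\dots$. Let $t>0$ be the smallest one selected, and let $v_i$ be the number belonging to $i$. Then $\sum_iv_i=D$ and $tv_i\le u_i\le t(v_i+1)$. Each voter with $v_i\ge1$ receives $v_i-1$ delegations and votes sincerely. The independents with $v_i=0$ are exactly enough to supply these delegations and to cast $|n_A-n_B|$ votes that offset the partisans.

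Let $T$ be the lead of the correct alternative. In either state the error is at most
\[
\E e^{-tT}=\exp\Big(-\sum_ig_i\Big),\qquad g_i=f(u_i)-f(u_i-tv_i).
\]
Since $f$ is convex and $f(0)=0$, it is superadditive on $[0,\infty)$. Hence $g_i\ge v_if(t)$, and $\sum_ig_i\ge Df(t)$. Also $f(u_i)\le g_i+f(t)$. Summing gives $Z\le(1+n_I/D)\sum_ig_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jury}]
In each committee, label the alternatives so that $n_A\ge n_B$. If $D\le0$, then $B$ can at best tie, so the error is at least $\mmin/2$. If $n_I$ is bounded, so is $Z$, and \eqref{eq:aff} bounds the error from below. If $D\to\infty$, then $n_I-D$ independents can offset the partisans while the other $D$ vote sincerely. This gives $\VD\to1$.

For part 1 it remains to treat $1\le D<\sqrt{n_I}$ with $n_I\to\infty$. Let $D-1$ independents abstain, so that $B$ wins by one vote if all the remaining ones support it. Put
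\[
\gamma=\underline q(1-\underline q),\qquad m=\lfloor \ln n_I/\ln(1/\gamma)\rfloor,\qquad L=\lceil\gamma^{-m/2}\rceil\le\sqrt{n_I}+1 .
\]
Form $L$ rings of $m$ independents as described in Section \ref{sec:pub}, and let the rest vote for $B$. For large $n_I$ this is feasible and $m\ge2$. Then $A$ wins exactly when all members of some ring see $a$. In state $b$ this has probability at most $L(1-\underline q)^m\to0$. In state $a$ it fails with probability at most $\exp(-L\underline q^m)\to0$.

For part 2 it remains to bound the error from below when $1\le D\le D_0$. Each signal value has probability at least $\eta=1-\overline q$ in each state. Choose $\ell$ so that, of $\ell$ independent events of probability at least $\eta$, more than $D_0$ occur with probability at least $\frac12$. Note that $B$ loses if more than $D_0$ independents' votes are not cast for it.

Fix a pure admissible RD profile. If at least $\ell$ representatives have actions that vary with their signals, the error is at least $\mmin/2$. Otherwise, fix those representatives' signals. Now consider the non-representatives whose final vote varies with their signal. If there are at least $\ell$, the error is at least $\mmin\eta^\ell/2$. If not, fix their signals too. We obtain an event of probability at least $\eta^{2\ell}$ in each state on which the tally is constant. The error is then at least $\mmin\eta^{2\ell}$.
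\end{proof}

\subsection{Proofs of Section \ref{sec:priv}}

\subsubsection{Preliminaries}

Let $\theta_i=2q_i-1$ for an independent and $\theta_i=0$ for a partisan. Code signals as $\xi_i=1$ for $a$ and $\xi_i=-1$ for $b$. For $\lambda\in[-1,1]$, let $P_\lambda$ be the law under which $\xi_i=1$ with probability $(1+\lambda\theta_i)/2$, independently across voters. Partisans' signals play no role, so $\lambda=1$ and $\lambda=-1$ represent the two states.

For an admissible profile, let $F(\lambda)=P_\lambda(A\text{ wins})$ and $\alpha=F(1)-F(-1)$. Its accuracy is
\begin{equation}\label{eq:acc}
\tfrac12+\tfrac12\alpha+(\mu-\tfrac12)\big(F(1)+F(-1)-1\big).
\end{equation}
Let $T$ be the lead of $A$. Let $\Delta_i$ be half the change in $\sgn T$ when $\xi_i$ moves from $-1$ to $1$. Differentiating $F$ gives
\begin{equation}\label{eq:russo}
\alpha=\frac12\int_{-1}^1\sum_i\E_\lambda[\theta_i\Delta_i]\,d\lambda .
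\end{equation}

Let $\theta^*$ be the nonincreasing rearrangement, on $(0,N]$, of the sum of the laws of the $\theta_i$. Put $S(k)=\int_0^k\theta^*$. Given $k$, call voter $i$ \emph{leading} if $\theta_i$ is positive and exceeds a common cutoff, with private randomisation at the cutoff. The cutoff can be chosen so that:
\begin{itemize}
\item the expected number of leading voters is at most $k$;
\item the numbers $\tau_i=\E[\theta_i1_{\{i\text{ leading}\}}]$ sum to $S(k)$;
\item the other voters have $\theta_i\le S(k)/k$, and their $\theta_i^2$ have expected sum $\int_k^N(\theta^*)^2$.
\end{itemize}

\begin{lemma}\label{lem:fb}
If $S=S(k)<1$ and $S<k$, then
\[
1-\VF\ge\mmin(1-S)\,e^{-U/2-\sqrt U},\qquad\text{where}\quad
U=\frac{\int_k^N(\theta^*)^2}{(1-S)(1-S^2/k^2)^2}.
\]
\end{lemma}

\begin{proof}
The error is at least $\mmin\,\E_0\min_\pm\prod_i(1\pm\theta_i\xi_i)$. Put $u_i=0$ for leading voters and $u_i=\operatorname{artanh}\theta_i\le\theta_i/(1-\theta_i^2)$ for the others. Let $Q=\sum_iu_i^2$. For a voter who is not leading,
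\[
1\pm\theta_i\xi_i=e^{\pm u_i\xi_i}/\cosh u_i\ge e^{\pm u_i\xi_i-u_i^2/2}.
\]
So the minimum is at least $w\exp(-Q/2-|\sum_iu_i\xi_i|)$, where $w=\prod_{i\text{ leading}}(1-\theta_i)$. By Jensen's inequality, its average over the signals is at least $w\,e^{-Q/2-\sqrt Q}$.

Now $\E w=\prod_i(1-\tau_i)\ge1-S$. Under the measure reweighted by $w/\E w$, the mean of $Q$ is $\sum_i\E u_i^2/(1-\tau_i)\le U$. The function $e^{-Q/2-\sqrt Q}$ is convex and decreasing, so Jensen's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:piv}
There is a decreasing function $K$ with $\sigma K(\sigma)\to\sqrt{2/\pi}$ as $\sigma\to\infty$, and with the following property. If $X$ is a sum of independent $\{-1,0,1\}$-valued variables with variance $\sigma^2$, then for all integers $y,y'$,
\[
\tfrac12\,\E\,|\sgn(X+y)-\sgn(X+y')|\le\tfrac12|y-y'|\,K(\sigma).
\]
\end{lemma}

\begin{proof}
Since $\sgn(z+1)-\sgn z=1_{\{z\in\{-1,0\}\}}$ for integers $z$, it suffices to bound the probability of two consecutive values of $X$. We have $1-\cos(dt)\ge\frac12d^2\sin^2t$ for $d=0,1,2$. Thus the characteristic function of a summand $Y$, with independent copy $Y'$, satisfies
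\[
|\phi_Y(t)|^2=\E\cos(t(Y-Y'))\le1-\operatorname{Var}(Y)\sin^2t .
\]
By Fourier inversion, two consecutive values have total probability at most
\[
K(\sigma)=\frac1\pi\int_{-\pi}^{\pi}e^{-\sigma^2\sin^2(t)/2}\cos(t/2)\,dt .
\]
A neighbourhood of $0$ contributes $(1+o(1))\sqrt{2/\pi}/\sigma$, and the rest contributes $O(\sigma^{-2})$.
\end{proof}

We use two standard results. First, let $R$ be a sum of independent Bernoulli variables with standard deviation $s$. Its mass function is log-concave with interval support, and
\begin{equation}\label{eq:llt}
\sup_j\big|s\,P(R=j)-\varphi((j-\E R)/s)\big|\le C/s ,
\end{equation}
where $\varphi$ is the standard normal density; see \citet{Pitman}. Together with Chebyshev's inequality, this shows that the largest atom of $R$ is within constant factors of $1/(1+s)$.

Second, write $\mathcal Q(X;\ell)=\sup_xP(x\le X\le x+\ell)$. The Kolmogorov--Rogozin inequality \citep{Esseen} states that, for independent $X_i$ and $0<\ell\le L$,
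\begin{equation}\label{eq:kr}
\mathcal Q\Big(\sum_iX_i;L\Big)\le \frac{CL}{\ell}\Big(\sum_i\big(1-\mathcal Q(X_i;\ell)\big)\Big)^{-1/2}.
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:main}, part 1}

\textbf{Lower bound.} Let $\mu=\frac12$ and $M=\lceil N^{2/3}\rceil$. Take $M$ known independents, one with precision $1$ and the others with precision $\frac12$. Each remaining voter is a partisan of $A$ or $B$ with equal probability. If all independents delegate to the expert, Hoeffding's inequality bounds the error by $2e^{-M^2/(2N)}$. In DD, only the expert contributes to \eqref{eq:russo}, so Lemma \ref{lem:piv} gives $\alpha\le K(\sqrt{N-M})$. Hence $\VD\le\frac12+(1+o(1))/\sqrt{2\pi N}$.

\textbf{Upper bound.} Fix $\varepsilon\in(0,1)$. We need only consider committees with $\VL-\VD\ge\frac12-N^{-1/2}$, and it suffices to prove for them that
\begin{equation}\label{eq:goal}
\VD\ge\frac12+\frac{1-\varepsilon-o(1)}{\sqrt{2\pi N}} .
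\end{equation}
All estimates below are uniform over such committees.

\emph{Step 1: consequences of a large gain.} Let $P^+$ be the probability that $A$ wins when all independents vote for $A$, and $P^-$ the same probability when they all vote for $B$. Then $\VL\le\mu P^++(1-\mu)(1-P^-)$. Comparing with these two DD profiles gives $\VL-\VD\le\mmin(P^+-P^-)$. Hence
\[
|\mu-\tfrac12|\le N^{-1/2},\qquad P^+-P^-\ge1-2N^{-1/2}.
\]
Since $\VD\ge\mmin$, we also have $\VL\ge1-2N^{-1/2}$.

Put $k=\sqrt N/(\ln N)^{1/4}$. If $S(k)<1-\varepsilon$, then $\int_k^N(\theta^*)^2\le N/k^2=\sqrt{\ln N}$. Lemma \ref{lem:fb} would then give $1-\VF\ge N^{-o(1)}$, a contradiction. So $S(k)\ge1-\varepsilon$ for large $N$.

\emph{Step 2: a family of DD profiles.} In the base profile every independent votes for $A$ with probability $x$ and for $B$ otherwise. By continuity we can choose $x$ so that $A$ wins with probability $\frac12$. Let $R$ be the number of votes for $A$, and let $\sigma\le\sqrt N/2$ be its standard deviation in the base profile.

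Now let each leading voter switch to sincere voting with probability $r\in[0,1]$. Under $P_\lambda$, the probability $p_i$ that $i$ votes for $A$ changes by
\[
r\big(m_i(\tfrac12-x)+\tfrac12\lambda\tau_i\big),\qquad m_i=P(i\text{ leading})\ge\tau_i .
\]
These changes have total absolute value at most $rk$. The mean and the variance of $R$ therefore move by at most $rk$.

Let $R_{-i}$ omit voter $i$, and put $\kappa_i=\partial F/\partial p_i$. If $N$ is odd, $\kappa_i=P(R_{-i}=\frac{N-1}2)$. If $N$ is even, $\kappa_i$ is the average of $P(R_{-i}=\frac N2-1)$ and $P(R_{-i}=\frac N2)$. Integrating over $\lambda$ gives
\begin{equation}\label{eq:alpha}
\alpha\ge r(1-\varepsilon)\min_{i,\lambda}\kappa_i .
\end{equation}

\emph{Step 3: the case $\sigma\ge\sqrt N/(\ln N)^{1/8}$.} Take $r=1$, and note that $k=o(\sigma)$. By the Berry--Esseen theorem, $\E R=N/2+o(\sigma)$ in the base profile. The same then holds after the switch, and the variance is $(1+o(1))\sigma^2$. Thus $F(\pm1)=\frac12+o(1)$, and \eqref{eq:llt} gives
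\[
\kappa_i=\frac{1+o(1)}{\sigma\sqrt{2\pi}}\ge(1-o(1))\sqrt{\frac2{\pi N}} .
\]
Now \eqref{eq:goal} follows from \eqref{eq:acc} and \eqref{eq:alpha}.

\emph{Step 4: the case $\sigma<\sqrt N/(\ln N)^{1/8}$.} Take $r=\min\{1,c_1(1+\sigma)/k\}$ for a small universal $c_1\le1$. As the switching probability rises from $0$ to $r$, the variance of $R_{-i}$ stays within $\sigma+2$ of $\sigma^2$. Its largest atom therefore stays within universal factors of $1/(1+\sigma)$. Hence $|F(\lambda)-\frac12|\le Crk/(1+\sigma)\le\frac14$ if $c_1$ is small enough.

It follows that $P(R_{-i}\ge\lfloor\frac{N-1}2\rfloor)\ge\frac14$ and $P(R_{-i}\le\lceil\frac{N-1}2\rceil)\ge\frac14$. So one of the at most two points in the formula for $\kappa_i$, say $j$, has both $P(R_{-i}\ge j)\ge\frac14$ and $P(R_{-i}\le j)\ge\frac14$. A log-concave law has an increasing hazard rate, so for $l\le j$,
\[
P(R_{-i}=l)\le\frac{P(R_{-i}=j)}{P(R_{-i}\ge j)}\le4P(R_{-i}=j).
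\]
The same bound holds for $l\ge j$ by symmetry. Thus $\kappa_i\ge1/(C(1+\sigma))$, and \eqref{eq:alpha} gives
\[
\alpha\ge\frac{1-\varepsilon}{C}\min\Big\{\frac1{1+\sigma},\frac{c_1}k\Big\}.
\]
This is of larger order than $N^{-1/2}$. The last term of \eqref{eq:acc} is at most $N^{-1/2}$ in absolute value, so \eqref{eq:goal} holds again. \qed

\subsubsection{Proof of Theorem \ref{thm:main}, part 2}

Put $\beta_N=2\sqrt{\ln\ln N/\ln N}$. The claim is that $\Gamma_N^0=\frac12-(1+o(1))\beta_N/\sqrt{2\pi}$. We first show what a common participation cutoff achieves.

\begin{lemma}\label{lem:dd}
For each $\varepsilon\in(0,1)$ there are $k_0\ge1$ and $\beta_0>0$ with the following property. If a common-interest committee has $S(k)\ge\beta\sqrt k$ for some $k\in[k_0,N]$ and $0<\beta\le\beta_0$, then $\VD\ge\frac12+(1-\varepsilon)\beta/\sqrt{2\pi}$.
\end{lemma}

\begin{proof}
Let only leading voters vote. Each votes sincerely with probability $\gamma=\beta\sqrt k/S(k)$ and tosses a coin otherwise. Equivalently, a leading voter is \emph{sure} to vote correctly with probability $\gamma\theta_i$, and otherwise votes at random. Let $j$ count the sure voters and $n$ the other leading voters. Then $\E j=\beta\sqrt k$ and $\E n\le k$.

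The accuracy is $\frac12+\frac12\E\psi(n,j)$, where, for a simple random walk $(W_l)$,
\[
\psi(n,j)=\E\sgn(j+W_n)=P(-j<W_n\le j)=P\Big(\min_{l\le n}W_l>-j\Big).
\]
The last equality is the reflection principle, and it shows that $\psi$ is nonincreasing in $n$. Fix a small $\delta>0$, and call $(n,j)$ good if $n\le\lceil(1+\delta)k\rceil$ and $j\le\delta\sqrt k$. The interval $(-j,j]$ contains $j$ points of each parity. So, for $\delta$ small and $k_0$ large, Stirling's formula gives
\[
\psi(n,j)\ge(1-\varepsilon/2)\,j\sqrt{2/(\pi k)}\qquad\text{for good }(n,j).
\]
Condition on any given voter being sure. By the Chebyshev and Markov inequalities, $(n,j)$ fails to be good with probability at most
\[
\frac1{\delta^2k}+\frac{\beta\sqrt k}{\delta\sqrt k-1}.
\]
This is at most $\varepsilon/2$ for $k_0$ large and $\beta_0$ small. Hence $\E[j1_{\text{good}}]\ge(1-\varepsilon/2)\beta\sqrt k$, and so $\E\psi\ge(1-\varepsilon)\beta\sqrt{2/\pi}$.
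\end{proof}

\textbf{Upper bound.} Fix $\varepsilon\in(0,1)$ and let $\beta=(1-\varepsilon)\beta_N$. If Lemma \ref{lem:dd} applies, the gain is at most $1-\VD\le\frac12-(1-\varepsilon)^2\beta_N/\sqrt{2\pi}$.

Otherwise, for large $N$, we have $S(k)<\beta\sqrt k$ on $[k_0,N]$. On this range $\theta^*$ is a mixture of indicators of intervals $[k_0,k]$, with total mass at most $\beta/\sqrt{k_0}$. For each such interval,
\[
\int_{k_0}^k\theta^*\le\beta\sqrt{k_0}+\int_{k_0}^k\frac{\beta\,ds}{2\sqrt s}.
\]
Hence $W=\int_{k_0}^N(\theta^*)^2$ satisfies
\[
W\le\beta^2+\int_{k_0}^N\frac{\beta\,\theta^*(s)}{2\sqrt s}\,ds\le\beta^2+\frac\beta2\sqrt{W\ln N}.
\]
It follows that $W\le\beta^2(1+\frac12\sqrt{\ln N})^2=(1+o(1))(1-\varepsilon)^2\ln\ln N$. Since $S(k_0)\to0$, Lemma \ref{lem:fb} gives
\[
1-\VF\ge\mmin\,(\ln N)^{-(1-\varepsilon)^2/2-o(1)}\ge2\mmin\,\beta_N
\]
for large $N$. Also $\VD\ge1-\mmin$, since everyone can vote for the likelier alternative. The gain is thus at most $\mmin(1-2\beta_N)\le\frac12-\beta_N$. Letting $\varepsilon\to0$ proves the upper bound.

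\textbf{Lower bound.} Fix $\varepsilon>0$, $\eta\in(0,\frac13)$ and a large integer $i_0$. Put
\[
\mu=\tfrac12,\qquad\beta=(1+\varepsilon)\beta_N,\qquad n=\lfloor N/2\rfloor,\qquad\delta=\frac{\beta}{2\sqrt{\eta n}},\qquad v_i=\lfloor\sqrt{n/i}\rfloor .
\]
For $i_0<i\le n$, let $\theta_i=\delta v_i$ with probability $\eta$, in which case we call $i$ informed. Otherwise, and for all other voters, let $\theta_i=0$. Note that $\max_i\delta v_i\to0$.

Since $\sum_iv_i\le2n\le N$, delegations from the other voters can give each such $i$ exactly $v_i$ votes. Let her vote sincerely if informed and abstain if not, and let all unused voters abstain. We use the Chernoff bound with parameter $\delta$, together with $\cosh\theta-\theta\sinh\theta\le1-\theta^2/2$ and $\sum_iv_i^2=(1+o(1))n\ln n$. This gives
\[
1-\VL\le\exp\Big(-\frac{\eta\delta^2}2\sum_iv_i^2\Big)=(\ln N)^{-(1+\varepsilon)^2/2+o(1)}=o(\beta_N).
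\]

Now fix any pure DD profile. Let $y_i^+,y_i^-\in\{-1,0,1\}$ be the votes of an informed voter $i$ at her two signals. Put $x_i=\eta|y_i^+-y_i^-|/2\le\eta$ and $X=\sum_ix_i$. Since $\theta^*(s)\le\beta/(2\sqrt{s+\eta i_0})$, we have
\[
\sum_i\delta v_ix_i\le S(X)\le\beta\min\Big\{\sqrt X,\frac{X}{2\sqrt{\eta i_0}}\Big\}.
\]
Every integer $y$ satisfies $(y_i^+-y)^2+(y_i^--y)^2\ge|y_i^+-y_i^-|$. Compare two independent copies of $i$'s vote, one informed and one not. This shows that her vote has variance at least $(1-\eta)(1-\delta v_i)x_i\ge(1-2\eta)x_i$ under every $P_\lambda$, for large $N$.

Choose $X_0=X_0(\eta)>1$ large. If $X\ge X_0$, then \eqref{eq:russo} and Lemma \ref{lem:piv} give
\[
\alpha\le\beta\sqrt X\,K\Big(\sqrt{(1-2\eta)(X-1)}\Big)\le\beta\sqrt{\frac{2}{\pi(1-3\eta)}} .
\]
If $X<X_0$, then $\alpha\le S(X)\le\beta X_0/(2\sqrt{\eta i_0})$, which obeys the same bound once $i_0$ is large. Thus $\VD\le\frac12+\beta/\sqrt{2\pi(1-3\eta)}$. Letting $\varepsilon$ and $\eta$ tend to zero completes the proof. \qed

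\subsubsection{Proof of Theorem \ref{thm:main}, part 3}

In both examples $\mu=\frac12$, so an RD profile has accuracy $(1+\alpha)/2$.

\textbf{With partisans.} Change the example of part 1 so that each of the $M$ independents has precision $1$ with probability $(\ln N)/M$, and precision $\frac12$ otherwise. Place them in a ring. Informed members vote sincerely and uninformed members delegate to their neighbour. If anybody is informed, all $M$ votes are correct. So $1-\VL\le1/N+2e^{-M^2/(2N)}$.

Fix $\J$ and a pure admissible RD profile. Let $M_i$ be the number of votes controlled by independent $i$, which is one for a non-representative. Then $\sum_iM_i\le2M$, and changing $i$'s signal moves the tally by at most $2M_i$. Condition on the independents' types and on their signals other than $i$'s. Condition also on the preferences of the at most $M+1$ partisans who receive a delegation at either signal of $i$. At least $N-2M-1$ partisans still cast independent, fair, single votes. By \eqref{eq:russo} and Lemma \ref{lem:piv},
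\[
\alpha\le\frac{\ln N}{M}\cdot2M\cdot K\big(\sqrt{N-2M-1}\big)=O\Big(\frac{\ln N}{\sqrt N}\Big).
\]

\textbf{Without partisans.} Let $c$ be the constant of Theorem \ref{thm:guarantee}, whose proof below does not use Theorem \ref{thm:main}. Put
\[
G=\lfloor\tfrac14\ln N\rfloor,\qquad n=\lfloor N/G\rfloor,\qquad\delta^2=\frac{2\ln\ln N}{cG}.
\]
Form $G$ groups of $n$ voters, and let any remaining voters be uninformed. A voter $i$ in group $g\in\{1,\dots,G\}$ is informed with probability $m_i=4^{-g}$. She then has $\theta_i=\vartheta_i:=\delta2^g/\sqrt n$, and otherwise $\theta_i=0$. For large $N$, all $\vartheta_i\le\frac12$. Participating exactly when informed shows that $Z_i\ge m_i\vartheta_i^2/2=\delta^2/(2n)$. Hence $1-\VL\le1/\ln N$ by Theorem \ref{thm:guarantee}.

Fix $\J$, a pure RD profile and $\lambda$. We split the sum in \eqref{eq:russo} into two parts. For the non-representatives' terms, condition on the representatives' types and signals. For the representatives' terms, condition on those of the non-representatives. In both cases $T$ is a constant plus $\sum_iM_iY_i$. Here the $Y_i\in\{-1,0,1\}$ are independent, each depends only on $i$'s type and signal, and the $M_i$ are positive integers with sum at most $N$. We bound $\sum_i\E_\lambda[\theta_i\Delta_i]$ for any such sum.

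At most $N/G\le2n$ voters have $M_i\ge G$. Their terms add up to
\[
\E_\lambda\Big[\sgn T\sum_{i:\,M_i\ge G}\frac{\theta_i\xi_i}{1+\lambda\theta_i\xi_i}\Big].
\]
The summands are independent and centred, with variances at most $2\delta^2/n$. So this is at most $2\delta$ by Cauchy--Schwarz.

Divide the other voters into $O(\ln G)$ classes of the form $2^l\le M_i<2^{l+1}$. In one class, let $H$ be the set of voters whose $Y_i$ varies with the signal when they are informed. Only these voters contribute. With $X=\sum_{i\in H}m_i$,
\[
\sum_{i\in H}m_i\vartheta_i\le\frac{\delta}{\sqrt n}\sum_g\min\{2^gX,\,n2^{-g}\}\le4\delta\sqrt X .
\]
For $j\in H$, the variable $M_jY_j$ takes two values at least $2^l$ apart, each with probability at least $m_j/4$. For $i\in H$, the event $\Delta_i\ne0$ requires $|T-M_iY_i|\le2^{l+1}$. By \eqref{eq:kr} with $\ell=2^{l-1}$ and $L=2^{l+2}$, this has probability at most $C/\sqrt X$. (If $X\ge\frac12$, omitting $i$ at most halves $X$; if $X<\frac12$, the bound is trivial.) Each class therefore contributes at most $C\delta$. Altogether,
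\[
\alpha\le C\delta\ln G=O\Big(\frac{(\ln\ln N)^{3/2}}{\sqrt{\ln N}}\Big).\tag*{\qed}
\]

\subsubsection{Proof of Theorem \ref{thm:guarantee}}

\textbf{The guarantee.} For each voter fix a maximising rule $\chi_i$, which exists by weak-$*$ compactness. Put
\[
x_i^2=\E[q_i\chi_i],\qquad y_i^2=\E[(1-q_i)\chi_i],\qquad m_i=x_i^2+y_i^2,
\]
with $x_i\ge y_i\ge0$. Let $Y_i$ be $1$ if she participates and is right, $-1$ if she participates and is wrong, and $0$ otherwise. Define $g_i(s)=-\ln\E e^{-sY_i}$, so that
\begin{equation}\label{eq:g}
e^{-g_i(s)}=1-h_i+\big(x_ie^{-s/2}-y_ie^{s/2}\big)^2 .
\end{equation}
The function $g_i$ is concave and vanishes at $0$. If $Z_i>0$, it rises to $Z_i$ as $s$ rises to $u_i=\ln(x_i/y_i)\le\infty$.

If only $i$ votes, the error is at most $e^{-Z_i}$. If nobody votes, it is $\frac12$. With $c=1/16000$ we may therefore assume that $Z\ge800$ and $\max_iZ_i\le Z/800$. In particular $N\ge800$.

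\emph{Step 1: target weights.} For $Z_i>0$, let $w_i\in(0,u_i)$ solve $g_i(w_i)=Z_i/2$. With $f(w)=\min\{w,w^2\}$, we claim that
\begin{equation}\label{eq:w}
Z_i\le8f(w_i),\qquad w_i\le\ln2+Z_i/2,\qquad m_if(w_i)\le3Z_i .
\end{equation}
Concavity gives $Z_i/2\le(x_i^2-y_i^2)w_i$. Since $x_i^2-y_i^2\le\min\{1,\sqrt{2Z_i}\}$, the first bound follows. By \eqref{eq:g}, $e^{-Z_i/2}\le e^{-Z_i}+(1-e^{-Z_i})e^{-w_i}$. This rearranges to $e^{w_i}\le1+e^{Z_i/2}$, which gives the second bound. If $w_i\ge1$, the second bound implies the third. If $w_i<1$, then $Z_i\ge h_i=m_i(1-1/\cosh u_i)\ge m_iw_i^2/3$.

\emph{Step 2: choosing the active voters.} Keep the $\lfloor N/4\rfloor$ voters with the largest $Z_i$, and drop any with $Z_i=0$. The voters kept carry at least $Z/5$. Label them $1,\dots,n$ so that $w_1\ge\dots\ge w_n$. Let $r\le n$ be the largest index such that
\begin{equation}\label{eq:budget}
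w_1+\sum_{i\le r}m_iw_i\le Nw_r/8 .
\end{equation}
The index $1$ qualifies. Call voters $1,\dots,r$ active, and put $Z'=\sum_{i\le r}Z_i$. If $r<n$, then \eqref{eq:budget} fails at $r+1$. Since $f(w)/w$ is nondecreasing and at most one, \eqref{eq:w} gives
\[
\sum_{r<i\le n}Z_i\le2Nf(w_{r+1})\le16\Big(w_1+\sum_{i\le r+1}m_if(w_i)\Big)\le48Z'+16+64\max_iZ_i .
\]
Thus in all cases $Z/5\le49Z'+Z/10$, that is, $Z'\ge Z/490$.

\emph{Step 3: forming chains.} For active $i$, let $v_i$ be the largest power of two not exceeding $w_i/w_r$. Consider the $n_v$ active voters with a given value $v$. Each one with $m_i>\frac14$ forms a chain by herself. Put the others into chains one at a time. Close a chain when it has $v$ members or when its $m_i$ sum to at least $\frac14$; this sum is then at most $\frac12$. The number of chains with value $v$ is at most $n_v/v+4\sum_{i:v_i=v}m_i+1$.

For each chain, let $v$ inactive voters delegate to its first member. By \eqref{eq:budget}, the number of inactive voters needed is at most
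\[
r+4\sum_{i\le r}m_iv_i+2v_1\le r+N/2\le N-r .
\]
All other inactive voters abstain. An active voter follows $\chi_i$. If she participates, she votes sincerely. If not, she delegates to the next member of her chain, or abstains if she is the last.

\emph{Step 4: the error.} Put $t=w_r/2$, so that $2v_it\le w_i<4v_it$. The number $M_i$ of votes reaching $i$, including her own, depends only on earlier members of her chain. It is at most $2v_i$, so $g_i(tM_i)\ge0$. If no earlier member participates, then $M_i\ge v_i$. In that case $w_i/4\le tM_i\le w_i$, and concavity gives $g_i(tM_i)\ge Z_i/8$.

For a chain, let $\Phi=\E\exp(-t\sum_iM_iY_i)$. If the chain is a single voter, $\Phi\le e^{-Z_i/8}$. Otherwise, add the members to this sum in order. For each member $i$, no earlier member participates with probability at least $\frac12$, and on that event the partial sum is zero. Adding $i$ therefore lowers the expectation by at least $\frac12(1-e^{-Z_i/8})$. This is at least $Z_i/32$, because $Z_i\le-\ln(1-m_i)\le1$. So every chain has $\Phi\le\exp(-\sum_iZ_i/32)$.

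Different chains are independent given the state. The Chernoff bound now gives an error of at most $e^{-Z'/32}\le e^{-Z/16000}$ in either state.

\textbf{Ballot procedures.} Fix the messages sent before voter $i$ moves, and let $\rho_i$ be the affinity of her message. We claim that $\rho_i\ge e^{-3Z_i}$.

Suppose that one of her messages has probabilities $p$ and $p'$ in states $a$ and $b$, with $p\ge p'$; the other case is symmetric. Split these as $p_1+p_2$ and $p_1'+p_2'$ according to whether her signal is $a$ or $b$. Then $p_1\ge p_1'$ and $p_2\le p_2'$, so
\[
\sqrt p-\sqrt{p'}\le\sqrt{p_1+p_2}-\sqrt{p_1'+p_2}\le\sqrt{p_1}-\sqrt{p_1'}\le\sqrt{h_i}.
\]
The last step takes $\chi(q)$ to be the probability of sending this message at precision $q$ and signal $a$. Summing over the three messages gives $\rho_i\ge1-\frac32h_i$. If $h_i\le\frac12$, this is at least $(1-h_i)^2=e^{-2Z_i}$.

Now suppose that $h_i>\frac12$. The affinity is at least the overlap $\int\min\{dP_a,dP_b\}$ of the message, which is at least the overlap $2\E[1-q_i]$ of her private information. The rule $\chi\equiv1$ shows that $e^{-Z_i}\le2\sqrt{\E[1-q_i]}$. Hence $\rho_i\ge\frac12e^{-2Z_i}\ge e^{-3Z_i}$, which proves the claim.

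Summing out the messages from last to first shows that the whole transcript has affinity at least $e^{-3Z}$. The result follows from \eqref{eq:aff}. \qed

\end{document}
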